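\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\title{The cap condition for lacunary maximal functions on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25. Secondary 42B15, 52A10.}
\keywords{Lacunary maximal function, convex curve, flat point,
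Szemer\'edi--Trotter estimate}

\begin{document}
\begin{abstract}
We characterize the convex plane curves whose lacunary maximal operator
is bounded on $L^q$, for every $2<q<3$. The criterion is the integral
condition on cap lengths that Seeger and Wright showed to be necessary
for all $q$ and sufficient for $q=2$. No regularity of the curve is
assumed. The exponent $3$ cannot be increased: one smooth curve
satisfies the condition for all $q>3$, although its maximal operator is
unbounded on every $L^p$ with $p<\infty$. This decides a question of
Wright for all exponents $q>2$ other than $q=3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded open convex set containing the
origin, and let $\sigma$ be arclength measure on $\partial\Omega$. The
associated lacunary maximal operator is
\begin{equation}\label{eq:M}
\cM f(x)=\sup_{k\in\Z}
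\left|\int_{\partial\Omega}f(x-2^ky)\,d\sigma(y)\right|.
\end{equation}
For each unit vector $e$, there are two supporting lines of $\Omega$
perpendicular to $e$. The points of $\partial\Omega$ within distance
$\delta$ of one of these lines form a cap. Let $\Lambda(e,\delta)$ be
the larger of the two cap lengths. We are interested in the relation
between the $L^q$ boundedness of $\cM$ and the cap condition
\begin{equation}\label{eq:cap}
\sup_{e\in S^1}\int_0^{\delta_0}\Lambda(e,\delta)^q\,
\frac{d\delta}{\delta}<\infty,
\end{equation}
where $\delta_0>0$ is small and fixed. The notation $a\lesssim b$ means
$a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Constants
are allowed to depend on $\Omega$ and on the exponents.

For the circle, $\cM$ is bounded on $L^q$ for all $q>1$, by work of
Calder\'on \cite{cal} and Coifman--Weiss \cite{cw}. Duoandikoetxea and
Rubio de Francia \cite{dr} obtained the same conclusion whenever
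$\widehat\sigma$ has power decay. Curves with flat points need not have
such decay. Seeger and Wright \cite[Theorem~1.2 and (6)]{sw} proved that
\eqref{eq:cap} is necessary for $L^q$ boundedness, and that it is
sufficient when $q=2$. They asked for a necessary and sufficient
condition when $q\ne2$. Wright \cite[Section~10, Problem~16]{problems}
then asked specifically whether \eqref{eq:cap} is sufficient. Recently,
Cen and Wu \cite{cenwu} showed that it is not sufficient in general,
and gave a sufficient condition in terms of a logarithmic curvature
integral. We prove that \eqref{eq:cap} is nevertheless the exact
criterion on an interval of exponents.

The $L^2$ theorem rests on Plancherel's identity, which separates flat
arcs with different directions. The difficulty for $q>2$ can be seen in
a polygon with $N$ sides of length $1/N$, each bent by about $2^{-n}$.
Condition \eqref{eq:cap} allows $n\approx N^q$, while interpolation
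between $L^2$ and $L^\infty$ gives a uniform bound only for
$n\lesssim N^2$. To go further, one must estimate how often many sides
contribute to the same average. This is an incidence problem for long
thin strips.

\subsection{Main results}

Our main theorem applies to all convex curves.
\begin{theorem}\label{thm:main}
Let $2<q<3$. Then $\cM$ is bounded on $L^q(\R^2)$ if and only if
\eqref{eq:cap} holds.
\end{theorem}

Beyond the exponent $3$, the cap condition gives no bound for any
finite exponent.
\begin{theorem}\label{thm:sharp}
There is a set $\Omega$ with $C^\infty$ boundary, whose curvature
vanishes at exactly one point, such that for every $a>3$,
\begin{equation}\label{eq:logcap}
\sup_{e\in S^1}\Lambda(e,\delta)\lesssim
\Bigl(\log\frac1\delta\Bigr)^{-1/a}\qquad(0<\delta<\delta_0),
\end{equation}
and $\cM$ is unbounded on $L^p(\R^2)$ for every $p<\infty$. In
particular, \eqref{eq:cap} is insufficient for each finite $q>3$.
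\end{theorem}

The failure of sufficiency in general is due to Cen and Wu
\cite{cenwu}; Theorem~\ref{thm:sharp} is included to locate the end of
the range in Theorem~\ref{thm:main}. We do not decide the cases $q=3$
and $1<q<2$.

The exponent $3$ comes from the factor $r^{-3}$ in the
Szemer\'edi--Trotter bound \cite{st} for $r$-rich points. We prove a
version of that bound for arbitrary measurable unions of long strips in
finitely many directions. One step uses the high--low argument of
Guth--Solomon--Wang \cite{gsw}; see also Demeter--Wang \cite{dw} for
related estimates. Our strips can be exponentially thin, so a loss of a
small power of their width would be too large. The bound in
Lemma~\ref{lem:strips} is independent of the widths. It reduces each
frequency level of the operator to its largest term. We then show that
distant levels are rarely large at the same point and the same
dilation. This permits summation of the levels in $\ell^q$, as
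\eqref{eq:cap} requires.

\subsection{Consequences for specific curves}

The first consequence concerns uniform logarithmic bounds for the caps.
There is no restriction on the set of flat points.
\begin{corollary}\label{cor:log}
Suppose that \eqref{eq:logcap} holds for some $2\le a<3$. Then $\cM$ is
bounded on $L^q(\R^2)$ for every $q>a$.
\end{corollary}

The second treats a single flat point at its critical exponent.
\begin{corollary}\label{cor:flat}
Let $2<a<3$ and $b\in\R$. Suppose that $\partial\Omega$ is smooth and
has positive curvature except at one point, near which it is congruent
to the graph of
\[
\psi(s)=\exp\bigl(-|s|^{-a}(\log(1/|s|))^{-b}\bigr).
\]
Then $\cM$ is bounded on $L^a(\R^2)$ if and only if $b>1$.
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:incidence} contains the incidence estimate and the
maximal inequality that follows from it. Theorem~\ref{thm:main} is
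proved in Section~\ref{sec:main}. Section~\ref{sec:sharp} gives the
construction for Theorem~\ref{thm:sharp}, followed by the proofs of
Corollaries~\ref{cor:log} and~\ref{cor:flat}.

\section{An incidence estimate for strips}\label{sec:incidence}

We first treat two mutually transversal families of directions. A
stopping time selects the squares on which the strips begin to
concentrate. Orthogonality bounds the total area of these squares, and
a count of pairwise intersections bounds the proportion of rich points
in each of them. A decomposition of the set of slopes then removes the
transversality assumption. All constants in this section are absolute.

\subsection{Two transversal families}

Let $N\ge2$, and let $v_1,\ldots,v_N$ be unit vectors. Suppose that the
indices are partitioned into two sets $\cA,\cB$, and that
\begin{equation}\label{eq:transversal}
|v_i\wedge v_j|\ge\delta\quad(i\ne j),\qquad
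|v_i\wedge v_j|\ge\tfrac15\quad(i\in\cA,\ j\in\cB).
\end{equation}
Put $\pi_i(x)=x\wedge v_i$. Fix a number $\ell\ge\log(2N)$ and a power
of two $L\ge(N/\delta)^2$.

\begin{lemma}\label{lem:strips}
There is a constant $C_0$ with the following property. Let $Q$ be a
dyadic square of side $L$, let $E_i\subset\R$ have finite measure, and
let $r\ge1$ and $\mu>0$ satisfy $C_0\ell\mu\le r$. Let $X$ be the set
of $x\in Q$ such that $\pi_i(x)\in E_i$ for at least $r$ indices in
each of $\cA$ and $\cB$, and
\begin{equation}\label{eq:baseline}
\sum_i\bigl|E_i\cap[\pi_i(x)-3,\pi_i(x)+3]\bigr|\le\mu.
\end{equation}
Then
\[
|X|\lesssim\frac{\ell\mu}{r^3}\,L\sum_i|E_i|.
\]
\end{lemma}
\begin{proof}
Set $\tau=C_0\ell\mu/r\le1$. For a dyadic square $S\subset Q$ of side
$t\le1$, let $a_i(S)$ be the density of $E_i$ in the interval of radius
$t$ centered at the image under $\pi_i$ of the center of $S$. This
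interval contains $\pi_i(S)$. Define
\[
Z(S)=\sum_i\min\{1,a_i(S)/\tau\}.
\]
If $S'$ is a child of $S$, then $a_i(S')\le2a_i(S)$, and hence
$Z(S')\le2Z(S)$.

By \eqref{eq:baseline}, a unit square meeting $X$ has
$Z\le\mu/\tau\le r/4$ when $C_0$ is large. For almost every $x\in X$,
the Lebesgue differentiation theorem gives $\liminf Z(S)\ge2r$ as $S$
shrinks to $x$. Let $\mathcal S$ consist of those maximal squares with
$Z(S)>r/4$ that meet $X$. They cover $X$ up to a null set, have side at
most $1/2$, and satisfy $Z(S)\le r/2$. Denote their union by $Y$.

Fix $S\in\mathcal S$, and call $i$ light if $a_i(S)<\tau$. At most
$r/2$ indices are not light, and the sum of $a_i(S)$ over the light
indices is at most $\tau r/2$. Each point of $X\cap S$ therefore lies
in $\pi_i^{-1}E_i\cap\pi_j^{-1}E_j$ for at least $r^2/4$ pairs of light
indices $(i,j)\in\cA\times\cB$. By \eqref{eq:transversal},
\[
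|S\cap\pi_i^{-1}E_i\cap\pi_j^{-1}E_j|\le20a_i(S)a_j(S)|S|.
\]
Summing over these pairs and then over $S$ gives
\begin{equation}\label{eq:XY}
|X|\le20\tau^2|Y|.
\end{equation}

To estimate $|Y|$, let $a_i^*$ be the centered maximal function of
$\mathbf1_{E_i}$ over radii at most one, and put
$p_i=\min\{1,2a_i^*/\tau\}$. For $y\in S\in\mathcal S$ we have
$a_i(S)\le2a_i^*(\pi_i(y))$. Thus $\sum_ip_i\circ\pi_i>r/4$ on $Y$. The
weak $(1,1)$ inequality gives
\[
\|p_i\|_2^2\lesssim\frac{|E_i|}\tau,\qquad
\int_Jp_i\le\frac1{16N}+\frac{C\ell}\tau|E_i\cap3J|
\]
for every unit interval $J$. For the second bound, integrate the
distribution function separately below and above height $1/(16N)$.

Let $\bar p_i$ be obtained by averaging $p_i$ on each dyadic unit
interval. Every $y\in Y$ is within distance one of $X$, so
\eqref{eq:baseline} implies
\[
\sum_i\bar p_i(\pi_i(y))\le\frac1{16}+\frac{C\ell\mu}\tau\le\frac r8,
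\]
again for large $C_0$. Consequently the functions $u_i=p_i-\bar p_i$
satisfy $\sum_iu_i\circ\pi_i>r/8$ on $Y$.

Since $u_j$ has mean zero on each dyadic unit interval, its integral
over any interval has modulus at most $2\|u_j\|_2$. For $i\ne j$, use
$(\pi_i,\pi_j)$ as coordinates and integrate first in $\pi_j$. This
yields
\[
\left|\int_Q(u_i\circ\pi_i)(u_j\circ\pi_j)\right|
\le\frac2\delta\|u_j\|_2\int_{\pi_i(Q)}|u_i|
\lesssim\frac{L^{1/2}}\delta\|u_i\|_2\|u_j\|_2.
\]
The diagonal terms are $O(L\|u_i\|_2^2)$. As $N/\delta\le L^{1/2}$,
Chebyshev's inequality gives
\[
|Y|\lesssim\frac L{r^2}\sum_i\|u_i\|_2^2
\lesssim\frac L{r^2\tau}\sum_i|E_i|.
\]
Combine this with \eqref{eq:XY}.
\end{proof}

In the next lemma, the exceptional set is independent of the
translations. This will allow us to use it for many dilations at once.

\begin{lemma}\label{lem:functions}
Let $g_i\in C^1(\R^2)\cap L^2(\R^2)$ satisfy
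$\|\partial_{v_i}g_i\|_2\le L^{-1}\|g_i\|_2$, and put
$\cE=\sum_i\|g_i\|_2^2$. For every $u>0$, there is a set $F$ with
$|F|\lesssim\cE/u$ such that the following holds. Suppose that
$|z_i|\le1$, $h>0$, $r\ge1$, and $C_0\ell u\le rh^2$. Then the set of
$x\notin F$ for which $|g_i(x-z_i)|\ge h$ for at least $r$ indices in
each of $\cA$ and $\cB$ has measure $O(\ell uh^{-4}r^{-3}\cE)$.
\end{lemma}
\begin{proof}
For each dyadic square $Q$ of side $L$, let
\[
G_{i,Q}(t)=\sup\{|g_i(y)|:y\in3Q,\ \pi_i(y)=t\},
\]
with value zero when the set is empty. The one-dimensional Sobolev
inequality on lines parallel to $v_i$ gives
\begin{equation}\label{eq:sobolev}
\sum_QL\|G_{i,Q}\|_2^2
\lesssim\|g_i\|_2^2+L^2\|\partial_{v_i}g_i\|_2^2\lesssim\|g_i\|_2^2.
\end{equation}
Define $F$ by
\[
F\cap Q=\Bigl\{x\in Q:\sum_i\int_{|t-\pi_i(x)|\le4}
G_{i,Q}(t)^2\,dt>u\Bigr\}.
\]
Then $|F|\lesssim\cE/u$ by \eqref{eq:sobolev}. In each $Q$, apply
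Lemma~\ref{lem:strips} with
$E_i=\{t:G_{i,Q}(t-\pi_i(z_i))\ge h\}$ and $\mu=u/h^2$. Condition
\eqref{eq:baseline} holds on $Q\setminus F$, and
$|E_i|\le h^{-2}\|G_{i,Q}\|_2^2$. Summation over $Q$ finishes the proof.
\end{proof}

\subsection{Arbitrary separated slopes}

We use a one-dimensional semi-separated pair decomposition, a device
from computational geometry due to Varadarajan \cite{var}; see also
\cite{ahp}. We include the short construction.

\begin{lemma}\label{lem:pairs}
Let $\theta_1,\ldots,\theta_N$ be distinct real numbers, $N\ge2$. There
is a family of pairs $(\cA,\cB)$ of disjoint nonempty index sets with
the following properties.
\begin{enumerate}
\item Each pair satisfies
$\diam\theta(\cA)\le\dist(\theta(\cA),\theta(\cB))$, where
$\theta(\cA)=\{\theta_i:i\in\cA\}$.
\item Each index occurs in $O(\log^2(2N))$ pairs.
\item Given any $R\ge2$ indices, there is a pair for which both $\cA$
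and $\cB$ contain at least $cR/\log^2(2N)$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a point $t$, different from all $\theta_i$, that divides them
into two nearly equal sets. List the indices in increasing order of
$|\theta_i-t|$, and bisect this list repeatedly. Each bisection divides
a sublist into a nearer and a farther part. For each side of $t$, let
$\cA$ consist of the members of the nearer part on that side, and let
$\cB$ consist of the members of the farther part on the opposite side.
Keep the pair if both sets are nonempty. These pairs satisfy (1), and
each index occurs in $O(\log(2N))$ of them. Any two indices on opposite
sides of $t$ are separated by one of these pairs. Repeating the
construction on each side of $t$ gives (2), and separates every two
indices.

Given $R$ indices, let $r_\cA$ and $r_\cB$ count those in $\cA$ and
$\cB$. Summing over the family, we have
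\[
\sum r_\cA r_\cB\ge\binom R2,\qquad
\sum(r_\cA+r_\cB)\lesssim R\log^2(2N).
\]
Now (3) follows from
$r_\cA r_\cB\le\min\{r_\cA,r_\cB\}(r_\cA+r_\cB)$.
\end{proof}

For a finite sequence $a=(a_i)$ of nonnegative numbers, write
\begin{equation}\label{eq:rho}
\rho(a)=\sum_ia_i-\max_ia_i=\min_i\sum_{j\ne i}a_j.
\end{equation}
This quantity is nondecreasing in each entry, and
$\rho(a+b)\le\rho(a)+\sum_ib_i$. From now on, set
\[
K=20,\qquad [k]_n=n\lfloor k/n\rfloor.
\]

\begin{proposition}\label{prop:remainder}
Let $2\le N\le n$ be integers, and let
$\theta_1,\ldots,\theta_N\in[-1,1]$ be $2^{-n}$-separated. For
$b\in n\Z$, let $g_{i,b}$ be a smooth $L^2$ function with Fourier
support in
\[
\{\xi:|\xi_1+\theta_i\xi_2|\le2^{1-b-Kn}\}.
\]
Let $|z_{i,k}|\le2^{k+1}$, and define
\[
\mathcal R(x)=\sup_{k\in\Z}
\rho\Bigl(\bigl(|g_{i,[k]_n}(x-z_{i,k})|\bigr)_{i=1}^N\Bigr).
\]
Then, for every $\lambda>0$,
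\[
|\{\mathcal R>\lambda\}|\lesssim
\frac{(\log n)^8(nN)^{1/2}}{\lambda^2}\sum_{i,b}\|g_{i,b}\|_2^2.
\]
\end{proposition}
\begin{proof}
Put $\ell=\log(2n)$, $\cE=\sum_{i,b}\|g_{i,b}\|_2^2$, and
$u=c_1\ell^{-5}(nN)^{-1/2}\lambda^2$, where $c_1>0$ is small.

Fix $b$ and a pair $(\cA,\cB)$ from Lemma~\ref{lem:pairs}. Choose
$\theta_*\in\theta(\cA)$, and let
$\varphi=\dist(\theta(\cA),\theta(\cB))\in[2^{-n},2]$. In the
coordinates
\[
y=2^{-b-n-2}(\varphi x_1,\ x_2-\theta_*x_1),
\]
the slopes become $\theta_i'=(\theta_i-\theta_*)/\varphi$. We have
$|\theta_i'|\le1$ and $|\theta_i'-\theta_j'|\ge1$ for $i\in\cA$ and
$j\in\cB$. Also $1+|\theta_i'|^2\le8/\varphi^2$ for every $i$. The
corresponding unit vectors therefore satisfy \eqref{eq:transversal}
with $\delta=2^{-2n-3}$. The image of $(1,\theta_i)$ has length at
least $2^{-b-2n-2}$, so Plancherel's theorem verifies the derivative
hypothesis of Lemma~\ref{lem:functions} with
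$L=2^{12n}\ge(N/\delta)^2$. If $[k]_n=b$, the image of $z_{i,k}$ has
length at most one. We may thus apply Lemma~\ref{lem:functions}. Its
estimates remain valid in the original coordinates, since areas and
squared $L^2$ norms acquire the same Jacobian factor.

Let $F$ be the union of the exceptional sets over all $b$ and all
pairs. By Lemma~\ref{lem:pairs}(2),
\begin{equation}\label{eq:exceptional}
|F|\lesssim\ell^2\cE/u.
\end{equation}
Suppose that $\mathcal R(x)>\lambda$. Choose $k$ for which the value of
$\rho$ exceeds $\lambda$, and arrange its entries in decreasing order.
Since $\sum_{j=2}^N1/j\le\ell$, there is a power of two $R\in[2,N]$
such that at least $R$ entries are at least $h=\lambda/(2R\ell)$. For
some pair, both $\cA$ and $\cB$ contain at least
$r=\lceil cR/\ell^2\rceil$ of the corresponding indices. Our choice of
$u$ and the inequality $N\le n$ ensure that $C_0\ell u\le rh^2$.
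Moreover,
\[
\ell uh^{-4}r^{-3}\lesssim\ell^{11}Ru\lambda^{-4}.
\]
Sum the bounds from Lemma~\ref{lem:functions} over $R$, over the pairs,
and over $k$. Each $b$ corresponds to $n$ values of $k$, so
\[
|\{\mathcal R>\lambda\}\setminus F|
\lesssim\ell^{13}nNu\lambda^{-4}\cE.
\]
This and \eqref{eq:exceptional} prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Necessity is \cite[(6)]{sw}. We therefore fix $2<q<3$ and assume
\eqref{eq:cap}. We decompose the averages into levels whose frequency
cutoffs are constant on blocks of dilations. After sampling points of
the curve, Proposition~\ref{prop:remainder} controls all but the
largest term at each level. The largest terms satisfy an $\ell^q$
estimate, and a comparison of their spatial scales allows us to sum
them. It suffices to consider Schwartz functions $f$.

\subsection{Decomposition of the averages}

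Cover $\partial\Omega$ by finitely many arcs. After an invertible linear
change of variables, which commutes with the dilations, each arc has
the form $\gamma(s)=(s,\psi(s))$, $s\in I$. Here $\psi$ is convex,
$|\gamma|\le1$, and the right derivative $\theta(s)$ of $\psi$ lies in
$[-1,1]$. By positivity, we only need to bound $\sup_k|A_kf|$, where
\[
A_kf(x)=\int_If(x-2^k\gamma(s))\,ds.
\]

Set $\omega(\vartheta,\delta)=|\{s\in I:|\theta(s)-\vartheta|\le\delta\}|$.
If $\inf\theta\le\vartheta\le\sup\theta$, the corresponding part of the
arc lies within $2\delta$ of a fixed supporting line of slope
$\vartheta$. Any other $\vartheta$ may be replaced by the nearest
endpoint of this range without decreasing $\omega$. Thus \eqref{eq:cap}
gives, uniformly in $\vartheta\in\R$,
\begin{equation}\label{eq:omega}
\sum_{j\ge0}\omega(\vartheta,2^{-j})^q\lesssim1,\qquad
\omega(\vartheta,2^{-j})\lesssim j^{-1/q}\quad(j\ge1).
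\end{equation}

Choose an even $\chi\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$.
Let $P_j$ and $L_j^\theta$ be the Fourier multiplier operators with
symbols $\chi(2^j\xi_2)$ and $\chi(2^j(\xi_1+\theta\xi_2))$. In this
section, $m$ and $n$ range over $\{1,2,4,\ldots\}$. Put
\[
\alpha_n(k)=[k]_n+Kn,\qquad\beta_n(k)=[k]_n-Kn,
\]
and define
\[
U^\theta_{m,n,k}=
\bigl(P_{\beta_{2mn}(k)}-P_{\beta_{mn}(k)}\bigr)\cdot
\begin{cases}
L^\theta_{\alpha_n(k)}-L^\theta_{\alpha_{2n}(k)},&m>1,\\
L^\theta_{\alpha_n(k)},&m=1.
\end{cases}
\]
Summing first with $mn$ fixed gives the telescoping identity
\begin{equation}\label{eq:identity}
\Id=P_{k-K}+(\Id-L^\theta_{k+K})(\Id-P_{k-K})
+\sum_{m,n}U^\theta_{m,n,k}.
\end{equation}
Write $\vartheta(\xi)=-\xi_1/\xi_2$. The definitions give the following
properties.
\begin{itemize}
\item[(U1)] The operator $U^\theta_{m,n,k}$ has a Schwartz kernel with
$L^1$ norm $O(1)$. It depends on $k$ only through $[k]_n$.
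\item[(U2)] On the support of its symbol,
\[
|\xi_1+\theta\xi_2|\le2^{1-\alpha_n(k)},\qquad
2^{Kmn}\le2^k|\xi_2|\le2^{3Kmn}.
\]
In particular, $|\theta-\vartheta(\xi)|\le2^{-mn}$ and
$|\xi|\lesssim2^{3Kmn-k}$ there.
\item[(U3)] For fixed $m,n,\theta,\xi$, the symbol is nonzero for
$O(n)$ values of $k$.
\end{itemize}
For (U3), use the restriction on $|\xi_2|$ when $m=1$. When $m>1$, use
the additional bound $|\xi_1+\theta\xi_2|\ge2^{-\alpha_{2n}(k)}$.

Insert \eqref{eq:identity}, with $\theta=\theta(s)$, into $A_kf$. The
first term is dominated by the strong maximal function of $f$,
uniformly in $k$. For the second, write
\[
\Id-L^\theta_{k+K}
=\sum_{j\ge0}\bigl(L^\theta_{k+K-j-1}-L^\theta_{k+K-j}\bigr).
\]
Apart from the symbol of $\Id-P_{k-K}$, the $j$th term has multiplier
\[
\mu_{j,k}(\xi)=\int_Ie^{-i\Phi(s)}\zeta(2^{K-j}\Phi'(s))\,ds,\qquad
\Phi(s)=2^k\xi\cdot\gamma(s),
\]
where $\zeta(t)=\chi(t/2)-\chi(t)$. Since $\Phi'$ is monotone,
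integration by parts gives $|\mu_{j,k}|\lesssim2^{-j}$. For each $s$,
the integrand is nonzero for $O(1)$ values of $k$, so
$\sum_k|\mu_{j,k}|\lesssim1$. The corresponding maximal operator
therefore has norm $O(2^{-j/2})$ on $L^2$. It has norm $O(1)$ on
$L^\infty$, and hence its $L^q$ norms are summable in $j$.

It remains to treat the sum of the operators
\[
H_{m,n,k}f(x)=\int_I
\bigl(U^{\theta(s)}_{m,n,k}f\bigr)(x-2^k\gamma(s))\,ds.
\]
By (U2), (U3), and Minkowski's inequality, their symbols satisfy
\begin{equation}\label{eq:symbol}
\sum_k|\widehat H_{m,n,k}(\xi)|^2
\lesssim n\,\omega(\vartheta(\xi),2^{-mn})^2.
\end{equation}
The same bound holds when $I$ is replaced by any measurable subset.
Interpolation with $L^\infty$ and \eqref{eq:omega} give
\[
\Bigl\|\sup_k|H_{m,n,k}f|\Bigr\|_q^q
\lesssim n(mn)^{-2/q}\|f\|_q^q.
\]
For $m\ge n$, the coefficient is at most $(mn)^{-1/6}$. These terms are
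summable, and any finite number of other terms may also be removed.
Henceforth we assume that $m<n$ and that $n$ is sufficiently large.

\subsection{Estimates at one level}

Partition $I$ into the cells
\[
\{s\in I:\nu2^{-n}\le\theta(s)<(\nu+1)2^{-n}\},\qquad\nu\in\Z.
\]
By the triangle inequality, we may retain only one residue class of
$\nu$ modulo $4$, the same for all $n$. Slopes in different cells then
differ by at least $3\cdot2^{-n}$.

Set $\varepsilon=(3-q)/(4q^2)$ and $w_n=n^{-1/q-\varepsilon}$. We
collect the cells of positive measure into groups. A cell of measure at
least $w_n$ is a group by itself. The other cells are merged into
groups of measure at most $2w_n$, all but at most one of which have
measure at least $w_n$. The resulting family $\mathcal G_n$ of subsets
of $I$ satisfies
\begin{equation}\label{eq:groups}
\#\mathcal G_n\lesssim n^{1/q+\varepsilon},\qquad
|\Gamma|\lesssim n^{-1/q}\quad(\Gamma\in\mathcal G_n).
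\end{equation}
In particular, $\#\mathcal G_n\le n$ for large $n$.

Fix $m$. All implicit constants below are independent of $m$. Abbreviate
$f^s_{n,k}=U^{\theta(s)}_{m,n,k}f$, and put
\[
T_{n,\Gamma,k}f(x)=\int_\Gamma f^s_{n,k}(x-2^k\gamma(s))\,ds
\qquad(\Gamma\in\mathcal G_n).
\]

\begin{lemma}\label{lem:lq}
We have
\begin{align}
\sum_{n,\Gamma,k}\|T_{n,\Gamma,k}f\|_q^q
&\lesssim m^{-2/q}\|f\|_q^q,\label{eq:lq1}\\
\sum_{n,\Gamma,k}|\Gamma|^{q-1}\int_\Gamma\|f^s_{n,k}\|_q^q\,ds
&\lesssim\|f\|_q^q.\label{eq:lq2}
\end{align}
\end{lemma}
\begin{proof}
Fix $\xi$ with $\xi_2\ne0$, and set
$c_n=n\,\omega(\vartheta(\xi),2^{1-n})^q+n^{-\varepsilon q}$. Since $n$
is dyadic, \eqref{eq:omega} gives $\sum_nc_n\lesssim1$. By (U2), at
most one $\Gamma\in\mathcal G_n$ contributes at the frequency $\xi$,
and this group satisfies $n|\Gamma|^q\lesssim c_n$.

For \eqref{eq:lq1}, consider the linear map
$f\mapsto(|\Gamma|^{-1}T_{n,\Gamma,k}f)$, and give the index
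$(n,\Gamma,k)$ the weight $|\Gamma|^q$. This map is bounded on
$L^\infty$. By \eqref{eq:symbol} and H\"older's inequality, the square
of its $L^2$ norm is at most a constant times
\[
\sup_\xi\sum_n\Bigl(\frac{c_n}n\Bigr)^{1-2/q}
n\Bigl(\frac{c_{mn}}{mn}\Bigr)^{2/q}
=m^{-2/q}\sup_\xi\sum_nc_n^{1-2/q}c_{mn}^{2/q}\lesssim m^{-2/q}.
\]
Interpolation gives \eqref{eq:lq1}.

For \eqref{eq:lq2}, use the map $f\mapsto(f^s_{n,k})$ and the measure
$|\Gamma|^{q-1}ds$ on each $\Gamma$. This map is also bounded on
$L^\infty$. By (U3), the square of its $L^2$ norm is
$O(\sup_\xi\sum_nc_n)$. Interpolate once more.
\end{proof}

We need to apply Proposition~\ref{prop:remainder} both to these
operators and to their local averages. For $0\le\eta\le1$, define
\begin{equation}\label{eq:a}
a^\eta_{n,\Gamma,k}(x)=\frac1\pi\int_\Gamma\int_{|y|\le1}
\bigl|f^s_{n,k}\bigl(x-2^k(\gamma(s)+\eta y)\bigr)\bigr|\,dy\,ds.
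\end{equation}

\begin{lemma}\label{lem:onelevel}
There is $c>0$, depending only on $q$, such that uniformly in $\eta$,
\[
\Bigl\|\sup_k\rho\bigl((a^\eta_{n,\Gamma,k})_{\Gamma\in\mathcal G_n}
\bigr)\Bigr\|_q\lesssim n^{-c}\|f\|_q.
\]
\end{lemma}
\begin{proof}
We may assume that $N=\#\mathcal G_n\ge2$. For each $\Gamma$, choose
$s_\Gamma$ uniformly in $\Gamma$ and $y_\Gamma$ uniformly in the unit
disc, with all choices independent. Let $b_k(x)$ be the sequence with
entries
\[
b_{\Gamma,k}(x)=\bigl|f^{s_\Gamma}_{n,k}
\bigl(x-2^k(\gamma(s_\Gamma)+\eta y_\Gamma)\bigr)\bigr|.
\]
We first prove bounds for every fixed outcome. Properties (U1)--(U3)
and the separation of the slopes give
\begin{equation}\label{eq:bessel}
\sum_\Gamma\sum_{k\in n\Z}\|f^{s_\Gamma}_{n,k}\|_2^2\lesssim\|f\|_2^2,
\qquad\|f^{s_\Gamma}_{n,k}\|_\infty\lesssim\|f\|_\infty.
\end{equation}
Interpolating, and counting the $n$ values of $k$ in each block, we get
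\begin{equation}\label{eq:samplemax}
\Bigl\|\sup_{k,\Gamma}b_{\Gamma,k}\Bigr\|_q\lesssim n^{1/q}\|f\|_q.
\end{equation}

For $\lambda>0$, split $f$ at height $c_2\lambda/N$, where $c_2$ is
small. The bounded part contributes at most $\lambda/2$ to
$\sum_\Gamma b_{\Gamma,k}$. Apply Proposition~\ref{prop:remainder} and
\eqref{eq:bessel} to the other part. This gives
\[
\Bigl|\Bigl\{\sup_k\rho(b_k)>\lambda\Bigr\}\Bigr|
\lesssim\frac{(\log n)^8(nN)^{1/2}}{\lambda^2}
\int_{|f|>c_2\lambda/N}|f|^2.
\]
Integration against $\lambda^{q-1}d\lambda$ and \eqref{eq:groups} yield
\begin{equation}\label{eq:samplerho}
\Bigl\|\sup_k\rho(b_k)\Bigr\|_q^q
\lesssim(\log n)^8n^{1/2}N^{q-3/2}\|f\|_q^q
\lesssim n^{1-\frac{3-q}{4q}}\|f\|_q^q.
\end{equation}

To pass to expectations, put $\Pi(a)=\sum_{i\ne j}a_ia_j$. For
nonnegative sequences,
\[
\rho(a)^2\le\Pi(a)\le2\rho(a)\bigl(\rho(a)+\max_ia_i\bigr).
\]
The sequence $(a^\eta_{n,\Gamma,k})_\Gamma$ equals $\E b_k$, and
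independence gives $\Pi(\E b_k)=\E\Pi(b_k)$. By Minkowski's inequality
in $L^{q/2}$, followed by \eqref{eq:samplemax} and \eqref{eq:samplerho},
we obtain the required estimate once the measures of the groups are
included. Precisely, the expectation here is taken entrywise after
multiplication by $|\Gamma|$: by \eqref{eq:a},
$a^\eta_{n,\Gamma,k}=|\Gamma|\,\E b_{\Gamma,k}$, so \eqref{eq:groups}
gives
\[
\Bigl\|\sup_k\rho\bigl((a^\eta_{n,\Gamma,k})_\Gamma\bigr)\Bigr\|_q^2
\lesssim n^{-2/q}\,\E\Bigl\|\sup_k\Pi(b_k)\Bigr\|_{q/2}
\lesssim n^{-\frac{3-q}{4q^2}}\|f\|_q^2.\qedhere
\]
\end{proof}

Put $Y_{n,k}=\max_\Gamma|T_{n,\Gamma,k}f|$. Since
$|T_{n,\Gamma,k}f|\le a^0_{n,\Gamma,k}$, we have
\[
\sum_\Gamma|T_{n,\Gamma,k}f|
\le Y_{n,k}+\rho\bigl((a^0_{n,\Gamma,k})_\Gamma\bigr).
\]
The bounds of Lemma~\ref{lem:onelevel} are summable over dyadic $m<n$.
Theorem~\ref{thm:main} is therefore reduced to the estimate
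\begin{equation}\label{eq:goal}
\Bigl\|\sup_k\sum_nY_{n,k}\Bigr\|_q^q
\lesssim m^{-2/(3q)}\log^2(2m)\,\|f\|_q^q.
\end{equation}

\subsection{Summation over the levels}

We use the standard logarithmic bound for the shifted maximal function;
see, for example, \cite{mus}. A proof in the form needed here is short.

\begin{lemma}\label{lem:shift}
For $|z|\le1$ and $0<\eta\le1$, let
\[
S_{z,\eta}g(x)=\sup_k\frac1\pi\int_{|y|\le1}
\bigl|g\bigl(x-2^k(z+\eta y)\bigr)\bigr|\,dy.
\]
Then $\|S_{z,\eta}g\|_q^q\lesssim\log(2/\eta)\|g\|_q^q$.
\end{lemma}
\begin{proof}
Let $g\in L^1$, and suppose that the $k$th average at $x$ exceeds
$\lambda$. The disc of integration meets a dyadic square of side
between $\eta2^k$ and $\eta2^{k+1}$ on which $|g|$ has average greater
than $c\lambda$. Let $Q$ be the maximal dyadic square containing it
with average greater than $c\lambda$, and let $t$ be its side. Then
$x\in3Q+2^kz$ and $\eta2^k\le t$. For fixed $Q$, the translates with
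$2^k\le t$ lie in $5Q$, and there are $O(\log(2/\eta))$ others. The
weak $(1,1)$ constant is thus $O(\log(2/\eta))$. Interpolate with
$L^\infty$.
\end{proof}

Normalize $\|f\|_q=1$. For integers $j\ge0$, set
\[
B_j=\sum_n\int\sup_k\,(Y_{n,k}Y_{2^jn,k})^{q/2}.
\]
By \eqref{eq:lq1} and the Cauchy--Schwarz inequality,
$B_j\lesssim m^{-2/q}$ for every $j$. Distant levels satisfy a better
bound.

\begin{lemma}\label{lem:distant}
There is $c>0$ such that $B_j\lesssim(m2^{-j})^c$ whenever $2^j\ge m$.
\end{lemma}
\begin{proof}
Write $n'=2^jn$. For each $n,k$, partition the plane into dyadic
squares of side $2^{k-3Kmn}$. On each square, let $\overline Y_{n,k}$
be the supremum of $Y_{n,k}$, and let $W_{n,k}$ be the average of
$Y_{n',k}$. By (U2), every $T_{n,\Gamma,k}f$ has Fourier support in a
disc of radius $O(2^{3Kmn-k})$. The Plancherel--P\'olya inequality and
\eqref{eq:lq1} therefore give
\begin{equation}\label{eq:Ybar}
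\sum_{n,k}\|\overline Y_{n,k}\|_q^q
\lesssim\sum_{n,\Gamma,k}\|T_{n,\Gamma,k}f\|_q^q\lesssim1.
\end{equation}

With $\eta=2^{1-3Kmn}$, we have
\[
W_{n,k}\lesssim\sum_{\Gamma\in\mathcal G_{n'}}a^\eta_{n',\Gamma,k}
=\max_\Gamma a^\eta_{n',\Gamma,k}
+\rho\bigl((a^\eta_{n',\Gamma,k})_\Gamma\bigr).
\]
For $b\in n'\Z$, property (U1) implies
\[
\sup_{[k]_{n'}=b}a^\eta_{n',\Gamma,k}
\le\int_\Gamma S_{\gamma(s),\eta}f^s_{n',b}\,ds.
\]
Apply H\"older's inequality in $s$ and Lemma~\ref{lem:shift}, and sum
over $\Gamma$ and $b$. Each $b$ represents $n'$ values of $k$, so
\[
\Bigl\|\sup_{k,\Gamma}a^\eta_{n',\Gamma,k}\Bigr\|_q^q
\lesssim\frac{mn}{n'}\sum_{\Gamma,k}|\Gamma|^{q-1}
\int_\Gamma\|f^s_{n',k}\|_q^q\,ds.
\]
Now \eqref{eq:lq2} and Lemma~\ref{lem:onelevel} give
\begin{equation}\label{eq:W}
\sum_n\Bigl\|\sup_kW_{n,k}\Bigr\|_q^q
\lesssim m2^{-j}+\sum_n(2^jn)^{-cq}\lesssim(m2^{-j})^{c_3}
\end{equation}
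for some $c_3>0$.

For $R\ge1$, let $F_{n,k}=\{Y_{n',k}>RW_{n,k}\}$. This set occupies at
most a proportion $1/R$ of each square in our partition, and
$\overline Y_{n,k}$ is constant on each square. By \eqref{eq:Ybar},
\[
\sum_{n,k}\int_{F_{n,k}}(Y_{n,k}Y_{n',k})^{q/2}
\le\Bigl(\sum_{n,k}\int_{F_{n,k}}\overline Y_{n,k}^q\Bigr)^{1/2}
\Bigl(\sum_{n,k}\|Y_{n',k}\|_q^q\Bigr)^{1/2}\lesssim R^{-1/2}.
\]
Outside $F_{n,k}$, use $Y_{n',k}\le RW_{n,k}$, the Cauchy--Schwarz
inequality, and \eqref{eq:W}. We obtain
\[
B_j\lesssim R^{-1/2}+R^{q/2}(m2^{-j})^{c_3/2}.
\]
The choice $R=(m2^{-j})^{-c_3/(q+1)}$ proves the lemma.
\end{proof}

Since $q/3<1$, expanding a cube gives
\[
\Bigl(\sum_nY_{n,k}\Bigr)^q
\le6\sum_{0\le i\le j}\ \sum_n
\bigl(Y_{n,k}Y_{2^in,k}Y_{2^jn,k}\bigr)^{q/3}.
\]
Take the supremum in $k$ and integrate. For fixed $i,j$, apply
H\"older's inequality in $(x,n)$, keeping the first and last factors
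together. By Lemma~\ref{lem:distant},
\[
\Bigl\|\sup_k\sum_nY_{n,k}\Bigr\|_q^q
\lesssim B_0^{1/3}\sum_{j\ge0}(j+1)B_j^{2/3}
\lesssim m^{-2/(3q)}\sum_{j\ge0}(j+1)\min\{1,m2^{-j}\}^{2c/3}.
\]
This is \eqref{eq:goal}. Taking $q$th roots and summing over dyadic $m$
completes the proof of Theorem~\ref{thm:main}.

\section{Sharpness and examples}\label{sec:sharp}

We place a sequence of nearly polygonal arcs on a smooth curve. As in
Jarn\'ik's construction \cite{jar}, the sides of each polygon have all
rational slopes of bounded height, after a linear change of variables.
The test sets come from the lattice configuration that is extremal for
the Szemer\'edi--Trotter theorem. We position each polygon so that, for
every center, one dyadic dilate has all its sides in the test set.

\subsection{Construction of the curve}

For $j\ge j_0$, where $j_0$ is large, set
\[
t=4^{-j},\qquad H=2^{j^3},\qquad l=3j^3+j^2,\qquad
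n=l4^l,\qquad\kappa=4^{-n}.
\]
We add a subscript $j$ to these and the following parameters when
necessary. Let $0=r_0<r_1<\cdots<r_N=1$ be the fractions in $[0,1]$
with denominator at most $H$, written as $r_i=a_i/b_i$ in lowest terms.
Then $N\le H^2$ and $N\approx H^2$. In particular,
\begin{equation}\label{eq:nN}
n\lesssim N^a\qquad\text{for each fixed }a>3.
\end{equation}
Put $h=t/(N+2)$ and $Q=10H!/h$, so that $Q$ is an integer.

Choose $z=(z_1,z_2)\in[0,1]^2$ by concatenating all $4^l$ pairs of
binary words of length $l$ in the expansions of its two coordinates.
The points $2^kz$, $0\le k\le n$, are then $2^{-l}$-dense in
$\R^2/\Z^2$ for the maximum norm.

Let $\phi\in C_c^\infty((-1/4,1/4))$ be even and nonnegative, with
integral one. Set
\[
s_i=-2t+ih+\frac{z_1}Q,\qquad
w_j(s)=\sum_{i=1}^N\frac{r_i-r_{i-1}}h\,
\phi\Bigl(\frac{s-s_i}h\Bigr).
\]
The function $w_j$ is supported in $I_j=[-2t_j,-t_j]$. Choose also
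$\chi_0\in C_c^\infty((-3,-3/4))$, with $0\le\chi_0\le1$, which equals
one on $[-2,-1]$ and elsewhere satisfies
$1-\chi_0(s)\gtrsim\exp(-1/\dist(s,[-2,-1]))$. Define $\psi$ on
$[-1,1]$ by $\psi(-1)=-1$, $\psi'(-1)=0$, and
\begin{equation}\label{eq:psi}
\psi''(s)=\frac{e^{-1/|s|}}{100}
\Bigl(1-\sum_j(1-\kappa_j)\chi_0(s/t_j)\Bigr)
+\sum_j\epsilon_jw_j(s),
\end{equation}
where $2^{-j^4-1}\le\epsilon_j\le2^{-j^4}$ will be chosen below.

The cutoffs have disjoint supports, and $\epsilon_jh_j^{-k}\to0$ for
every fixed $k$. Hence $\psi$ is smooth, $\psi''(0)=0$, and
$\psi''>0$ elsewhere. For large $j_0$, we also have
$\int_{-1}^1\psi''\le1/10$, so the graph lies below the origin. Complete
it by an arc of positive curvature to a smooth convex curve enclosing
the origin. This defines $\Omega$.

Write the tangent line to the graph at $s=-2t_j$ as $y=C_j+D_js$. Its
coefficients depend only on the $\epsilon_{j'}$ with $j'<j$, and
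$-1\le C_j\le-9/10$. As $\epsilon_j$ varies in its allowed range,
$Q_jC_j/\epsilon_j$ covers an interval of length greater than one. We
can therefore choose the $\epsilon_j$ successively so that, at each
stage,
\begin{equation}\label{eq:tuning}
QC_j/\epsilon_j\equiv z_2\pmod1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We first estimate the caps. Fix $a>3$. Suppose that the graph over an
interval $J\subset[-1,1]$ of length $\lambda$ lies within distance
$\delta$ of a line. For every subinterval $J'\subset J$,
\begin{equation}\label{eq:curvature}
|J'|^2\min_{J'}\psi''\lesssim\delta.
\end{equation}
There is a subinterval of $J$ of length $\lambda/4$ on which
$|s|\ge\lambda/4$. It meets only $O(1)$ of the intervals $I_j$. It
therefore contains an interval $J_1$ with $|J_1|\approx\lambda$ that
either avoids all the $I_j$ or lies in one of them.

In the first case, $\psi''\gtrsim e^{-C/\lambda}$ on the middle third
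of $J_1$. Suppose instead that $J_1\subset I_j$. If $|J_1|\ge4h$, then
$J_1$ contains the support of a whole summand of $w_j$. Since
$r_i-r_{i-1}\ge H^{-2}$ and $\lambda\lesssim4^{-j}$,
\eqref{eq:curvature} gives
\[
\delta\gtrsim h^2\epsilon_jH^{-2}\ge e^{-Cj^4}\ge e^{-C'/\lambda}.
\]
If $|J_1|<4h$, then $\lambda\lesssim1/N$, and \eqref{eq:nN} gives
\[
\psi''\gtrsim\kappa e^{-4/\lambda}\ge\exp(-C\lambda^{-a})
\qquad\text{on }J_1.
\]
In all cases, $\delta\gtrsim\exp(-C\lambda^{-a})$. The part of a cap
on the added arc has length $O(\delta^{1/2})$. This proves
\eqref{eq:logcap}.

Next, fix $j$. On $J_i^*=[s_i+h/4,s_i+3h/4]\subset I_j$, where
$1\le i\le N$, integration of \eqref{eq:psi} gives
\[
\psi(s)=C_j+D_js+\epsilon_j\bigl(r_i(s-z_1/Q)-d_i\bigr)+O(\kappa),
\qquad d_i=\sum_{\nu=1}^i(r_\nu-r_{\nu-1})(\nu h-2t).
\]
The choice of $Q$ ensures that $Qd_i\in\Z$. Define the linear maps
\[
\Psi(x)=Q\bigl(x_1,(x_2-D_jx_1)/\epsilon_j\bigr),\qquad
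\ell_i(y)=b_iy_2-a_iy_1.
\]
With $\gamma(s)=(s,\psi(s))$, relation \eqref{eq:tuning} yields
\begin{equation}\label{eq:resonance}
\dist\bigl(\ell_i(\Psi\gamma(s))-\ell_i(z),\Z\bigr)
\le CHQ\kappa/\epsilon_j\le H2^{-l-n}\qquad(s\in J_i^*).
\end{equation}
The last inequality holds for large $j$, since $\log Q\lesssim H\log H$
and $n\ge H^6$.

Consider the periodic set
\[
E=\bigcup_{i=1}^N
\{x\in\R^2:\dist(\ell_i(\Psi x),\Z)\le3H2^{-l}\}.
\]
Its density is at most $6NH2^{-l}\le6\cdot2^{-j^2}$. Given any
$x\in\R^2$, choose $0\le k\le n$ such that $\Psi x-2^kz$ is within
$2^{-l}$ of $\Z^2$ in the maximum norm. Then \eqref{eq:resonance} shows
that $x-2^k\gamma(s)\in E$ for all $s\in\bigcup_iJ_i^*$. These
intervals have total length $Nh/2\ge t/4$. Thus the indicator $f_R$ of
$E\cap B(0,R+2^{n+1})$ satisfies $\cM f_R\ge t/4$ on $B(0,R)$. Letting
$R\to\infty$, we obtain
\[
\|\cM\|_{L^p\to L^p}^p\ge\tfrac16\,4^{-(j+1)p}\,2^{j^2}.
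\]
For every finite $p$, the right side tends to infinity with $j$. This
proves Theorem~\ref{thm:sharp}.

\subsection{Proofs of the corollaries}

The bound \eqref{eq:logcap} implies \eqref{eq:cap} for all $q>a$.
Theorem~\ref{thm:main} gives boundedness for $a<q<3$, and interpolation
with $L^\infty$ gives the larger exponents. This is
Corollary~\ref{cor:log}.

For the function in Corollary~\ref{cor:flat}, we have $\psi''\ge\psi$
near zero, and $\psi$ increases with $|s|$. Any short interval of length
$\lambda$ contains an interval of length $\lambda/4$ on which
$|s|\ge\lambda/4$. Hence \eqref{eq:curvature} gives
$\lambda^2\psi(\lambda/4)\lesssim\delta$ for an interval near zero whose
graph lies in a cap of width $\delta$. The tangent line at zero gives a
matching lower bound for the cap length. With $L=\log(1/\delta)$, it
follows that
\[
\sup_e\Lambda(e,\delta)\approx\Lambda(e_0,\delta)
\approx L^{-1/a}(\log L)^{-b/a},
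\]
where $e_0$ is the normal at the flat point. Condition \eqref{eq:cap}
with $q=a$ is therefore equivalent to the convergence of
$\int^\infty L^{-1}(\log L)^{-b}\,dL$, that is, to $b>1$.
Corollary~\ref{cor:flat} now follows from Theorem~\ref{thm:main}.

\end{document}
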